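\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds on Deterministic Online\\ Conflict-Free Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\Theta(\sqrt n)$ colors are necessary and sufficient for a
deterministic algorithm to maintain a conflict-free coloring of $n$ points
that arrive online in the plane, with respect to halfplanes or to unit discs.
Randomized algorithms with $O(\log n)$ colors were given by Chen, Kaplan and
Sharir and by Bar-Noy et al., and our result answers in the negative the
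question of whether a deterministic algorithm can achieve a polylogarithmic
bound. The upper bound holds for all degenerate hypergraphs.

The lower bound has an offline counterpart. We construct families of discs
that cover no point more than $k$ times and need $\Omega(\sqrt k)$ colors in
every conflict-free coloring. This disproves a conjecture of Smorodinsky.
If instead each disc meets at most $k$ others, we show that $O(\log k)$ colors
suffice.

The algorithm adapts a recent localization method for polychromatic colorings
of tuples. Each shallow pair is assigned to one of its points. Every range of
the critical size then fills a constant fraction of a local ground set, where
a constant-size $\eps$-net is available. The lower bound rests on an adversary
that counts how often each color has been used.
\end{abstract}

\section{Introduction}
Let $H=(V,E)$ be a finite hypergraph. A coloring of $V$ is
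\emph{conflict-free} if every nonempty hyperedge has a vertex whose color is
not repeated in that hyperedge. We call such a color \emph{unique} in the
hyperedge. In the \emph{online} problem the vertices arrive one at a time, and
each must receive its final color on arrival. At every moment the algorithm
knows the traces of the hyperedges on the vertices that have arrived, and its
coloring must be conflict-free for these traces.

In geometric examples the vertices are points in the plane and the hyperedges
are cut out by \emph{ranges}, such as halfplanes or unit discs. In the dual
setting the vertices are the members of a family of discs, and each point of
the plane defines the hyperedge of all discs that contain it. The \emph{depth}
of the family is the largest size of such a hyperedge.

Conflict-free colorings were introduced by Even, Lotker, Ron and
Smorodinsky~\cite{ELRS} as a model of frequency assignment. They showed that
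$\Theta(\log n)$ colors are needed in the worst case, both for $n$ points with
respect to discs and for $n$ discs. The online problem was first studied by
Chen et al.~\cite{Chen}. For intervals on a line they gave a deterministic
algorithm with $O(\log^2n)$ colors, and they showed that discs of arbitrary
radii can force $n$ colors. For halfplanes and unit discs, Chen, Kaplan and
Sharir~\cite{CKS} obtained $O(\log n)$ colors with high probability. Bar-Noy,
Cheilaris, Olonetsky and Smorodinsky~\cite{BCOS} proved this bound for a
general class of hypergraphs, which they called degenerate. Both algorithms
assume that the input does not depend on their random choices. A deterministic
polylogarithmic bound was found for nearly equal axis-parallel
rectangles~\cite{CKS}, but the corresponding problem for halfplanes and unit
discs was left open; see also the survey~\cite{Survey}. We know of no earlier
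lower bound for it beyond $\Omega(\log n)$.

A second line of work seeks offline bounds that do not depend on $n$. Alon and
Smorodinsky~\cite{AS} proved that $O(\log^3k)$ colors suffice for a family of
discs in which each disc meets at most $k$ others. This was later improved to
$O(\log^2k)$ (see~\cite{Survey}), and the lower bound is $\Omega(\log k)$.
Smorodinsky~\cite{Survey} conjectured that a polylogarithmic bound also holds
under the weaker assumption that the depth is at most $k$. In that case the
intersection graph is $O(k)$-degenerate, so $O(k)$ colors suffice.

\paragraph{Our results.}
We determine the order of magnitude in the online problem.

\begin{theorem}\label{thm:online}
There is a deterministic online algorithm that colors any $n$ points in the
plane conflict-free with respect to halfplanes, using $O(\sqrt n)$ colors.
Every deterministic online algorithm can be forced to use at least
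$\sqrt{2n}-\frac12$ colors, even if it knows $n$. Both statements also hold for
unit discs.
\end{theorem}

For halfplanes alone, an upper bound of this order may have been observed
before, and we make no claim of priority for that case. Our algorithm needs
only the degeneracy condition of~\cite{BCOS}, recalled in
Definition~\ref{def:deg}.

\begin{theorem}\label{thm:deg}
For every fixed integer $q\geq1$, there is a deterministic online algorithm
that colors any $q$-degenerate hypergraph on $n$ vertices conflict-free with
$O_q(\sqrt n)$ colors.
\end{theorem}

Halfplanes give $6$-degenerate hypergraphs, so the dependence on $n$ is optimal
for $q\geq6$. The adversary behind Theorem~\ref{thm:online} can also be built
into a fixed family of discs, which disproves the conjecture on depth.

\begin{theorem}\label{thm:depth}
For every $k\geq1$ there is a finite family of discs of depth at most $k$ for
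which every conflict-free coloring uses at least $\sqrt{2k}-\frac12$ colors.
\end{theorem}

For comparison, we show that the bound in the setting of Alon and Smorodinsky
is logarithmic. This follows by combining known tools.

\begin{theorem}\label{thm:degree}
Let $k\geq2$. A finite family of discs in which each disc meets at most $k$
others has a conflict-free coloring with $O(\log k)$ colors.
\end{theorem}

\paragraph{Proof outline.}
The algorithm is based on an idea from Smorodinsky's recent work on
polychromatic colorings of tuples~\cite{Tuples}. There, a pair of points is
called shallow if it lies in a range with at most $m$ points. The shallow pairs
are distributed among their endpoints so that each point receives $O(m)$ of
them. A range with exactly $m$ points then occupies a constant fraction of the
neighborhood of one of its points, and the $\eps$-net theorem applies in that
neighborhood with a constant $\eps$.

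We take $m\approx\sqrt n$ and assign each shallow pair to the point that
arrives later. We cannot choose the order, but at least half of the points
receive $O(m)$ pairs, and the others are handled recursively. With $O(m)$
colors, we can therefore give distinct colors to the first $m$ points of every
range. We call these $m$ points a window.

To keep one of these colors unique, we retire it, that is, we never use it
again. When a window appears in which no point has been selected for this
purpose, we retire the colors of a constant-size net of that window. The
windows that trigger this step have small pairwise intersections. Each of them
fills a constant fraction of $\Omega(m)$ local ground sets, and each local
ground set has room for only a constant number of them. Hence only $O(n/m)$
colors are retired.

For the lower bound, the adversary maintains nested ranges
$Q_1\supseteq Q_2\supseteq\cdots$. The $r$th point to receive a given color is
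made to lie in exactly $Q_1,\ldots,Q_r$. A color is then unique in $Q_r$ only if
it has been used exactly $r$ times, which forces $\Omega(\sqrt n)$ colors.

Section~\ref{sec:half} proves both bounds for halfplanes.
Section~\ref{sec:general} treats degenerate hypergraphs and unit discs, and
Section~\ref{sec:shallow} proves Theorems~\ref{thm:depth}
and~\ref{thm:degree}.

\section{Coloring points online with respect to halfplanes}
\label{sec:half}
In this section a range is a closed halfplane. We write $u<v$ if $u$ arrives
before $v$. For a set $X$ of input points and $v\in X$, put
$X_{\leq v}=\{u\in X:u\leq v\}$. Two points $u<v$ of $X$ form a
\emph{Delaunay pair of $X$} if $h\cap X_{\leq v}=\{u,v\}$ for some range $h$.
The next lemma is a form of the degeneracy of halfplanes used in~\cite{BCOS}.

\begin{lemma}\label{lem:delaunay}
Every set $X$ of input points has at most $6|X|$ Delaunay pairs.
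\end{lemma}
\begin{proof}
Choose coordinates in which the points have distinct abscissas. Every subset
cut out by a halfplane is cut out by a lower or an upper halfplane with a
nonvertical boundary. By symmetry, it suffices to show that lower halfplanes
give at most $3|X|$ pairs. They have the following property, called
ABA-freeness in~\cite{KP}.
\begin{quote}
$(*)$\quad There are no ranges $h,h'$ and points $a,b,c$, in this left-to-right
order, with $a,c\in h\setminus h'$ and $b\in h'\setminus h$.
\end{quote}
Indeed, the difference of the two boundary functions is monotone, so it cannot
be positive, then negative, then positive.

For $u\leq v$, say that $u$ is \emph{exposed at $v$} if some lower halfplane
meets $X_{\leq v}$ in exactly $\{u\}$. A point that ceases to be exposed is
never exposed again. If $u<v$ is a Delaunay pair, then $u$ is exposed at the
predecessor of $v$ in $X$. So each $u$ is the earlier point of at most one
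Delaunay pair $u<v$ in which $u$ is not exposed at $v$.

Now fix $v$, and consider the Delaunay pairs $u<v$ with $u$ exposed at $v$.
Suppose that two such points $u,u'$ lie on the same side of $v$ in the
left-to-right order, with $u'$ between $u$ and $v$. The ranges that cut
$\{u,v\}$ and $\{u'\}$ from $X_{\leq v}$ violate $(*)$. Thus there are at most
two such pairs for each $v$, and at most $3|X|$ pairs in total.
\end{proof}

With a view to Section~\ref{sec:general}, we write $q$ for the constant $6$ of
this lemma. Let $m\geq2$ be an integer. A pair $u<v$ in $X$ is
\emph{$m$-shallow} if some range $h$ contains both points and satisfies
$|h\cap X_{\leq v}|\leq m$. We assign this pair to $v$, and denote by $N^-(v)$
the set of all $u<v$ that form an $m$-shallow pair with $v$. This set is known
when $v$ arrives. As in~\cite{Tuples}, the sampling argument of Clarkson and
Shor~\cite{CS} bounds the number of shallow pairs.

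\begin{lemma}\label{lem:shallow}
$\sum_{v\in X}|N^-(v)|\leq3qm|X|$.
\end{lemma}
\begin{proof}
Let $Y$ contain each point of $X$ independently with probability $1/m$. Fix an
$m$-shallow pair $u<v$ and a range $h$ that witnesses it. With probability at
least $m^{-2}(1-1/m)^{m-2}\geq m^{-2}/3$, the sample contains $u$ and $v$ and no
other point of $h\cap X_{\leq v}$. The pair is then a Delaunay pair of $Y$. By
Lemma~\ref{lem:delaunay}, the expected number of Delaunay pairs of $Y$ is at
most $q|X|/m$. The claim follows.
\end{proof}

We also use the $\eps$-net theorem of Haussler and Welzl~\cite{HW}. For all $d$
and $\eps>0$ there is a number $b=b(d,\eps)$ with the following property: in a
hypergraph of VC-dimension at most $d$ on a finite nonempty set $F$, some set
of at most $b$ vertices meets every hyperedge of size at least $\eps|F|$. Such
a set is an \emph{$\eps$-net}. Halfplanes have VC-dimension $3$, and the
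VC-dimension of a trace is no larger.

\begin{lemma}\label{lem:stage}
There is a deterministic online algorithm that is given an integer $N\geq1$ and
a sequence $X$ of at most $N$ points, and either colors or defers each point,
so that:
\begin{enumerate}
\item at most $N/2$ points are deferred;
\item if a set $h\cap X_{\leq v}$, with $h$ a range and $v\in X$, is nonempty
and contains no deferred point, then it has a unique color;
\item $O(\sqrt N)$ colors are used.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $m=\max\{2,\lceil\sqrt N\rceil\}$, $B=7q$ and $\eps=1/(8B)$, and let $b$ be
the bound on the size of an $\eps$-net. The algorithm maintains a set of points
called \emph{guards}, initially empty. The colors of the guards are
\emph{retired}. A \emph{window of $v$} is a set of the form
$F=h\cap X_{\leq v}$ that has exactly $m$ points, contains $v$, and contains no
deferred point.

When $v$ arrives, defer it if $|N^-(v)|>6qm$. Otherwise do the following.
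\begin{enumerate}
\item[(a)] Give $v$ the smallest positive integer color that is not retired and
does not appear in $N^-(v)$.
\item[(b)] While some window $F$ of $v$ contains no guard, declare $F$ to be
\emph{selected}, and turn the points of an $\eps$-net of size at most $b$ for
the trace on $F$ into guards.
\end{enumerate}
The net in (b) meets $F$, so the loop terminates. Lemma~\ref{lem:shallow} gives
the first assertion.

For the second, let $f=h\cap X_{\leq v}$ be nonempty and free of deferred
points. Any two of the first $m$ points of $f$ form an $m$-shallow pair, as
witnessed by $h$. By (a) they have distinct colors. This settles the case
$|f|\leq m$. Otherwise the first $m$ points of $f$ form a window $F$ of their
last point $w$. Once $w$ has been processed, $F$ contains a guard. Its color
occurs once in $F$ and is not given to any point after $w$. So this color is
unique in $f$.

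It remains to bound the number $s$ of selected windows. Suppose that $F$ is
selected before $F'=h'\cap X_{\leq v'}$. Then $F\subseteq X_{\leq v'}$, so
$F\cap F'=F\cap h'$ is a hyperedge of the trace on $F$. It misses the net of
$F$, because $F'$ contained no guard when it was selected. Hence
\begin{equation}\label{eq:overlap}
 |F\cap F'|<\eps m\qquad\text{for any two selected windows } F,F'.
\end{equation}

For a colored point $u$, its \emph{local ground set} $W(u)=N^-(u)\cup\{u\}$ has
at most $6qm+1\leq Bm$ points. Say that $u$ is \emph{late} in a window $F$ if
$u\in F$ and $|F\cap X_{\leq u}|\geq m/2$. In that case the range that defines
$F$ witnesses
\[
 F\cap X_{\leq u}\subseteq W(u).
\]
Suppose that $u$ is late in $r=4B$ selected windows. By~\eqref{eq:overlap} and
inclusion--exclusion,
\[
 |W(u)|\geq r\,\frac m2-\binom r2\eps m>2Bm-\frac{r^2}{2}\,\eps m=Bm,
\]
a contradiction. So each point is late in fewer than $4B$ selected windows.
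Each window has at least $m/2$ late points, and therefore $s\leq8BN/m$. At most
$bs$ colors are ever retired, so no color in (a) exceeds
\[
 6qm+8bBN/m+1=O(\sqrt N).\qedhere
\]
\end{proof}

\paragraph{Coloring all the points.}
Suppose first that a bound $N$ on the number of points is known. Run the
algorithm of Lemma~\ref{lem:stage} in stages $0,1,2,\ldots$, with disjoint
palettes. Stage $0$ receives all the points. Stage $i+1$ receives, at once,
every point deferred by stage $i$. Stage $i$ thus receives at most
$\lfloor N/2^i\rfloor$ points, and we run it with this bound. Every point is
colored on arrival, and the palettes have total size $O(\sqrt N)$.

Consider a range that contains at least one of the points seen so far. Take the
last stage that has received a point of this range. That stage has deferred no
point of the range, so one of its colors is unique in the range.

If no bound is known, cut the input into consecutive blocks of sizes
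$1,2,4,\ldots$, and color the blocks separately with disjoint palettes. A range
has a unique color in every block that it meets. The first $n$ points use
$\sum_{2^j\leq n}O(2^{j/2})=O(\sqrt n)$ colors.

\paragraph{The lower bound.}
In a sequence of colored objects, the \emph{rank} of an object is $r$ if it is
the $r$th object of its color.

\begin{lemma}\label{lem:rank}
Let a sequence of $n$ objects be colored with $c$ colors, and let $Q_r$ be the
set of objects of rank at least $r$. If every nonempty $Q_r$ has a unique
color, then $n\leq c(c+1)/2$. In particular, $c\geq\sqrt{2n}-\frac12$.
\end{lemma}
\begin{proof}
A color that is used $t$ times occurs $\max\{0,t-r+1\}$ times in $Q_r$. It is
therefore unique in $Q_r$ exactly when $t=r$. Let $M$ be the largest rank. The
sets $Q_1,\ldots,Q_M$ are nonempty, so for each $r\leq M$ some color is used
exactly $r$ times. Hence $M\leq c$ and
\[
 n\leq(1+2+\cdots+M)+(c-M)M\leq1+2+\cdots+c.\qedhere
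\]
\end{proof}

The rank of a point is known only after the point has been placed and colored.
The adversary therefore records the rank in the position of the \emph{next}
point. It starts with $p_1=(0,0)$. Once $p_i$ has been colored, and has rank
$\rho_i\in\{1,\ldots,n\}$, it sets
\[
 p_{i+1}=p_i+(4n)^{-i}\bigl(1,\ \rho_i+\tfrac12\bigr).
\]
The input consists of $p_1,\ldots,p_n$. The last point $o=p_{n+1}$ is only used
in the analysis. For $1\leq r\leq n$, put $L_r(x,y)=rx-y$. Then
\[
 L_r(o)-L_r(p_i)=\sum_{j=i}^{n}(4n)^{-j}\bigl(r-\rho_j-\tfrac12\bigr).
\]
Each factor $r-\rho_j-\frac12$ has absolute value between $\frac12$ and $n$. The
first term thus has absolute value at least $(4n)^{-i}/2$, while the other
terms contribute at most $(4n)^{-i}n/(4n-1)\leq(4n)^{-i}/3$. So the sum is
nonzero, and it is negative exactly when $\rho_i\geq r$. In other words, the
halfplane
\[
 h_r=\{z:L_r(z)\geq L_r(o)\}
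\]
cuts out $Q_r$ and has no input point on its boundary. Lemma~\ref{lem:rank}
completes the proof of Theorem~\ref{thm:online} for halfplanes.

\section{From halfplanes to degenerate hypergraphs and unit discs}
\label{sec:general}
The algorithm above used only Lemma~\ref{lem:delaunay} and a bound on the
VC-dimension. The definition of a Delaunay pair makes sense in any hypergraph
with ordered vertices, with hyperedges in place of ranges.

\begin{definition}\label{def:deg}
A hypergraph whose vertices arrive in a given order is \emph{$q$-degenerate} if
every set $X$ of vertices has at most $q|X|$ Delaunay pairs.
\end{definition}

In~\cite{BCOS} this is required for every order. We need it only for the order
of arrival.

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
In a shattered set $Y$ every pair is a Delaunay pair of $Y$. Hence
$\binom{|Y|}2\leq q|Y|$, and the VC-dimension is at most $2q+1$.
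Lemmas~\ref{lem:shallow} and~\ref{lem:stage}, and the division into stages and
blocks, now apply without change, with $b=b(2q+1,1/(56q))$. Every decision
depends only on traces on vertices that have already arrived.
\end{proof}

\paragraph{The upper bound for unit discs.}
A unit disc is a closed disc of radius $1$. As in~\cite{CKS,BCOS}, we first
reduce to points that are close together. Tile the plane by half-open squares
of side $1/10$, and divide the squares into classes according to their row and
column indices modulo $25$. A unit disc meets at most one square of each class.
Give each class its own palette, and color the points of each square separately
from the palette of its class. By Theorem~\ref{thm:deg}, it suffices to show
that the points in one square form a $12$-degenerate hypergraph.

These points lie within distance $1/10$ of the center of the square, which we
take as the origin. Rotate the axes so that no two of the points share a
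coordinate. A unit disc with center $c$ contains all the points if
$|c|\leq0.9$, and none if $|c|>1.1$. Split the remaining discs into four
families, according to which of the four cones bounded by the lines $y=\pm x$
contains the center.

Consider the family with $c_y\leq-|c_x|$. Every input point $(x,y)$ of the
square satisfies
\[
 |x-c_x|\leq1.1/\sqrt2+0.1<1,\qquad y-c_y\geq0.9/\sqrt2-0.1>0 .
\]
So the point lies in the disc if and only if $y\leq c_y+g(x-c_x)$, where
$g(t)=\sqrt{1-t^2}$. Since $g$ is concave, the difference of two of its
translates is monotone on their common domain. The family therefore has
property $(*)$. It keeps this property when we add the discs that contain all
or none of the points. The proof of Lemma~\ref{lem:delaunay} gives at most
$3|X|$ Delaunay pairs for this family. The other three families are symmetric,
so the total is at most $12|X|$.

\paragraph{The lower bound for unit discs.}
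For fixed $n$, the adversary of Section~\ref{sec:half} can produce only
finitely many point sequences. In each of them, no input point lies on the
boundary of any $h_r$. Hence there is a radius $R=R(n)$ such that, for every
such sequence and every $r$, the disc of radius $R$ that lies in $h_r$ and is
tangent to its boundary at $o$ also cuts out $Q_r$. The adversary presents the
same points scaled by $1/R$. This completes the proof of
Theorem~\ref{thm:online}.

\section{Shallow families of discs}
\label{sec:shallow}
To turn the adversary into a fixed family of discs, we attach a separate copy
of the rest of the construction for each of its possible moves. Tree-like
families of discs have been used in a similar way to construct indecomposable
coverings~\cite{PTT}.

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Put $y_r=k+1-r$ for $1\leq r\leq k$. For $0\leq\ell\leq k$ we construct a family
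$\DD_\ell$ of discs, together with finitely many vertical \emph{test lines}.
The family $\DD_0$ has no discs and one test line.

Suppose that $\DD_{\ell-1}$ and its test lines lie in a vertical strip of width
$w$. Let $D$ be the disc with center $(0,R)$ and radius $R>k$. Its lower
boundary is the graph of $f(x)=R-\sqrt{R^2-x^2}$. For $1\leq\rho\leq k$ let
\[
 J_\rho=\{x\in(0,R):y_\rho-1<f(x)<y_\rho\}.
\]
These intervals are pairwise disjoint. Since $f^{-1}(y)=\sqrt{2Ry-y^2}$, their
lengths tend to infinity with $R$. Choose $R$ so that all of them are longer
than $w$. The family $\DD_\ell$ consists of $D$, called its \emph{root}, and of
$k$ horizontal translates of $\DD_{\ell-1}$, the $\rho$th of which lies in the
strip $J_\rho\times\mathbb R$. Its test lines are those of the translates. The
strips are disjoint, so by induction $\DD_\ell$ has depth at most $\ell$.
Moreover,
\begin{equation}\label{eq:levels}
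 \text{for }x\in J_\rho,\qquad (x,y_r)\in D\iff y_r\geq f(x)\iff r\leq\rho .
\end{equation}

Consider a conflict-free coloring of $\DD_k$. Let $D_1$ be its root. Once
$D_1,\ldots,D_i$ have been chosen, let $\rho_i\leq i$ be the rank of $D_i$ in
this sequence, and pass to the $\rho_i$th translate attached to $D_i$. If
$i<k$, let $D_{i+1}$ be the root of that translate. After $k$ steps we reach a
copy of $\DD_0$, whose test line has some abscissa $x$. No disc other than
$D_1,\ldots,D_k$ meets this line. By~\eqref{eq:levels}, the discs that contain
$(x,y_r)$ are exactly the $D_i$ with $\rho_i\geq r$. Now apply
Lemma~\ref{lem:rank} with $n=k$.
\end{proof}

In this construction a single disc meets very many others. If the number of
neighbors is bounded, the problem splits into independent local problems of
polynomial size. We use two known results. First, $n\geq2$ discs can be colored
conflict-free with $O(\log n)$ colors~\cite{ELRS}. Second, the vertices of a
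graph with treewidth at most $w\geq1$ and maximum degree at most $k$ can be
split into two sets, each inducing components with $O(wk)$
vertices~\cite{ADOV}. We combine them with the shifted quadtrees of
Chan~\cite{Chan}.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Scale the family so that all diameters are less than $1/3$. For
$j\in\{0,1,2\}$ and $i\geq0$, let $\Gamma_{j,i}$ be the grid of closed squares
of side $2^{-i}$ that has a vertex at $(j/3,j/3)$. For fixed $j$ these grids
are nested. For fixed $i$, the vertical lines of the three grids are distinct
and are spaced $2^{-i}/3$ apart, because $2^i$ is not divisible by $3$. The same
holds for the horizontal lines.

Given a disc $D$ of diameter $d$, let $i$ be the largest integer with
$d<2^{-i}/3$, so that $2^{-i}\leq6d$. The disc meets at most one vertical line
and one horizontal line of the three grids of side $2^{-i}$. So for some $j$ it
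lies in the interior of a square $S(D)$ of $\Gamma_{j,i}$. Put $D$ in class $j$.

Fix a class $j$. The squares of the grids $\Gamma_{j,i}$, down to the smallest
size in use, form a forest under inclusion. Let the bag of a square $S$ consist
of the discs $D$ of this class with $S\subseteq S(D)$ and
$D\cap S\neq\emptyset$. The squares whose bags contain $D$ form a subtree
rooted at $S(D)$. If two discs of the class intersect, then their squares are
nested, and both discs are in the bag of the smaller square. We thus obtain a
tree decomposition of the intersection graph of the class.

If $S$ has side $a$, then each disc in its bag contains a disc of diameter $a/6$
that meets $S$. No point is covered more than $k+1$ times, so a comparison of
areas shows that the bag has $O(k)$ discs. By~\cite{ADOV}, each class splits
into two parts whose components have $O(k^2)$ discs.

Give the six parts disjoint palettes of size $O(\log k)$, and color each
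component conflict-free from the palette of its part. For a covered point,
choose a part with a disc that contains it. The discs of this part that contain
the point intersect pairwise, so they lie in one component. One of them has a
unique color.
\end{proof}

\section{Discussion and open problems}

\paragraph{Unique-maximum colorings.}
Many conflict-free coloring algorithms ensure that the \emph{largest} color in
each hyperedge is unique. No algorithm of this kind can give the upper bound of
Theorem~\ref{thm:online}. In our adversary, $\rho_i$ may be any number in
$\{1,\ldots,n\}$ that is chosen after $p_i$ has been colored. If the colors lie
in $\{1,\ldots,n\}$, choose $\rho_i=n+1-\chi(p_i)$, where $\chi$ is the coloring.
The halfplane $h_r$ then cuts out the points of color at most $n+1-r$, so all
$n$ colors must be distinct. The same choice in the proof of
Theorem~\ref{thm:depth} shows that $\DD_k$ needs $k$ colors in a unique-maximum
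coloring. The worst case for such colorings of discs of depth $k$ is therefore
$\Theta(k)$.

\paragraph{Constructive aspects.}
For halfplanes and unit discs the online algorithm runs in polynomial time.
There are polynomially many traces, and the nets have constant size and can be
found by exhaustive search. We have not tried to optimize the constants.

\paragraph{Open problems.}
For discs of depth $k$, the worst-case number of colors lies between
$\Omega(\sqrt k)$ and $O(k)$, and we have not determined its order. In
Lemma~\ref{lem:stage} it was enough to bound the total number of selected
windows. An $O(\sqrt k)$ bound by the same method would require control of
their number near every single disc. Our lower bound also says nothing about
intervals on a line. Do $O(\log n)$ colors suffice there for a deterministic
online algorithm?

\section*{AI Statement}
This paper was written by Claude, an AI system. The account of earlier work on
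conflict-free coloring, including which questions were open, is from memory and
may miss recent results.
\end{document}
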